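\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{Dismantlability in finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We prove that a finite group acting on an infinite dismantlable graph with cliques of bounded size fixes a clique, and that its fixed point set in the flag complex is contractible. Without the bound this fails, even for locally finite graphs. This settles a conjecture of Hensel, Osajda and Przytycki. We deduce Nielsen realisation for all non-ascending deformation spaces of trees, which Guirardel and Levitt had obtained for solvable groups.
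\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{realisation problem} asks whether a finite group of outer automorphisms preserves a geometric structure. It usually amounts to finding a fixed point in a contractible complex. Contractibility alone is not enough, since a finite group can act on a disc without fixed points \cite{FR}. A stronger combinatorial property does suffice.

A vertex $\rho$ of a graph is \emph{dominated} by a vertex $\pi\neq\rho$ if $\rho$ and all of its neighbours are adjacent or equal to $\pi$. A finite graph is \emph{dismantlable} if one can reduce it to a single vertex by deleting dominated vertices one after another. We write $\Gamma^\blacktriangle$ for the flag complex of a graph $\Gamma$.

\begin{thm}[{\cite[Thm~A]{Pol}, \cite[Thm~1.4]{HOP}}]
\label{thm:finite}
A group acting on a finite dismantlable graph $\Gamma$ fixes a clique, and its fixed point set in $\Gamma^\blacktriangle$ is contractible.
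\end{thm}

See \cite{St,BM} for versions concerning finite posets and simplicial complexes. We refer to \cite{HOP} using the numbering of its 2012 arXiv version.

Hensel, Osajda and Przytycki used Theorem~\ref{thm:finite} to give a uniform treatment of realisation for punctured surfaces, handlebodies and graphs. The graphs they work with are infinite. They call an infinite graph \emph{dismantlable} if each finite set of its vertices lies in a finite dismantlable induced subgraph. Such subgraphs are easy to produce by surgery. Making them invariant requires a separate construction in each case, and the same need arises in \cite{CO,MPP}. This motivated the following.

\begin{conj}[{\cite[Conj~2.12]{HOP}}]
\label{conj}
Every finite group acting on a dismantlable graph fixes a clique.
\end{conj}

In this article we show that the conjecture is true in finite dimension and false in general. Our main result extends all of Theorem~\ref{thm:finite} to infinite graphs, and assumes no compatibility between the action and the dismantlings.

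\begin{thm}
\label{thm:main}
Let $\Gamma$ be a dismantlable graph such that $\Gamma^\blacktriangle$ is finite-dimensional. Let $H$ be a finite group acting on $\Gamma$, or more generally any group acting with finite orbits. Then $H$ fixes a clique, and the fixed point set $(\Gamma^\blacktriangle)^H$ is contractible.
\end{thm}

\begin{prop}
\label{prop:example}
Every finite group acts on a locally finite dismantlable graph $\Gamma$ so that the action on $\Gamma^\blacktriangle$ is free.
\end{prop}

A fixed clique as in Theorem~\ref{thm:main} was previously available for $p$--groups, from Smith theory, and in dimension two, from a theorem of Corson \cite{Cor}. Our proof is elementary, and it does not look for an invariant dismantlable subgraph. We simplify a finite invariant set equivariantly for as long as possible. If the result is not a point, then the first step of a shortest non-equivariant contraction has to leave the set, and adjoining this step enlarges a simplex. We record the step as a new relation, which prevents later simplifications from undoing it. In finite dimension this cannot go on forever.

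\medskip
The first application strengthens Metatheorems~A(1) and~B of \cite{HOP}. These say that the fixed point set below is nonempty for finite $H$, and empty or contractible for arbitrary $H$.

\begin{cor}
\label{cor:arcs}
Let $Y$ be the arc complex of a connected oriented punctured surface of finite type and negative Euler characteristic (resp.\ the disc complex of a handlebody of genus $\geq 2$, the sphere complex of its double). Let $H$ be any subgroup of the mapping class group (resp.\ the handlebody group, $\Out(F_n)$). Then $Y^H$ is contractible if $H$ has a finite orbit of vertices, and empty otherwise.
\end{cor}

The second application is a new realisation theorem. Let $G$ be a finitely generated group. A \emph{deformation space} consists of all $G$--trees with a given family of elliptic subgroups \cite{For}. Examples are Outer space and JSJ deformation spaces. The \emph{non-ascending} spaces of Guirardel and Levitt have finite-dimensional spines. They include the irreducible spaces in which no edge stabiliser properly contains a conjugate of itself, and those containing an acylindrical tree \cite[Sec~7]{GL}.

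\begin{thm}[{\cite[Cor~8.4]{GL}}]
\label{thm:GL}
Let $\D$ be an irreducible non-ascending deformation space. Every finite solvable subgroup of $\Out(G)$ preserving $\D$ fixes a tree in $\D$.
\end{thm}

Solvability was known to be superfluous for Outer space \cite{Zim,Cul,Kh}, for free products \cite{HK}, and for a class of groups studied by Clay \cite{Cl}. Jones \cite[Sec~1.2]{Jon} applied Theorem~\ref{thm:GL} to large-type Artin groups with rigid chunks, and asked whether solvability can be dropped there. We show that it can always be dropped.

\begin{thm}
\label{thm:trees}
Let $\D$ be an irreducible deformation space whose spine is finite-dimensional, for example a non-ascending one. Every finite subgroup of $\Out(G)$ preserving $\D$ fixes a tree in the spine, and its fixed point set in the spine is contractible.
\end{thm}

For $G=F_n$ this recovers the realisation theorem for graphs. We make no claim about deformation spaces with infinite-dimensional spine.

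Finally, Theorem~\ref{thm:main} lowers the constant $8\delta+1$ in \cite[Thm~1.5]{HOP}, a version of a theorem of Meintrup and Schick \cite{MS}.

\begin{cor}
\label{cor:Rips}
Let $G$ be a $\delta$--hyperbolic group with $\delta\geq 1$, and let $D\geq 4\delta$. Then the Rips complex $P_D(G)$ is a cocompact model for $\underline{E}G$.
\end{cor}

\subsection*{Organisation}
In Section~\ref{sec:dism} we pass from graphs to posets and prove Proposition~\ref{prop:example}. Section~\ref{sec:fix} contains the proof of Theorem~\ref{thm:main}. The remaining sections are independent of one another. We prove Corollary~\ref{cor:arcs} in Section~\ref{sec:arcs}, Theorem~\ref{thm:trees} in Section~\ref{sec:trees}, and Corollary~\ref{cor:Rips} in Section~\ref{sec:Rips}.

\section{Dismantlability}
\label{sec:dism}

In this section we isolate the consequence of dismantlability that we will use. We then show that the hypotheses of Theorem~\ref{thm:main} are needed.

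All maps between posets are order-preserving. We write $f\leq g$ if $f(x)\leq g(x)$ for all $x$. A \emph{fence} is a finite sequence of maps in which any two consecutive ones are comparable. Comparable maps induce homotopic maps between the order complexes. We denote the order complex of $P$ by $|P|$.

\begin{defin}
A nonempty poset $P$ is \emph{weakly dismantlable} if for every nonempty finite $K\subset P$ there is a fence of maps $K\to P$ from the inclusion to a constant map.
\end{defin}

In that case every finite subcomplex of $|P|$ is null-homotopic in $|P|$, and so $|P|$ is contractible.

\begin{lem}
\label{lem:cliques}
The poset of finite nonempty cliques of a dismantlable graph is weakly dismantlable.
\end{lem}

\begin{proof}
It suffices to treat a finite dismantlable graph. Suppose that $\rho$ is dominated by $\pi$. Put $f^+(\Delta)=\Delta\cup\{\pi\}$ for the cliques $\Delta$ containing $\rho$, and $f^+(\Delta)=\Delta$ for the others. Put $f^-(\Delta)=f^+(\Delta)\setminus\{\rho\}$. Then $\mathrm{id}\leq f^+\geq f^-$, and the values of $f^-$ are cliques avoiding $\rho$. We conclude by induction on the number of vertices.
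\end{proof}

The counterexample to Conjecture~\ref{conj} is a mapping telescope of Milnor's joins $H*\dots*H$.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The vertices of $\Gamma$ are the triples $(h,i,n)$ with $h\in H$ and $1\leq i\leq n$. We call $n$ the \emph{level}. Distinct vertices $(h,i,n)$ and $(h',i',n')$ are adjacent if $|n-n'|\leq 1$ and either $i\neq i'$ or $h=h'$. This graph is locally finite, and $H$ acts on it by left multiplication on the first coordinate. A nontrivial element of $H$ sends each vertex to a distinct non-adjacent vertex, so it preserves no clique.

Consider the subgraph induced on the levels $\leq N$ and the vertex $w=(1,N+1,N+1)$. For $n<N$, once the levels below $n$ have been deleted, each $(h,i,n)$ is dominated by $(h,i,n+1)$. Thus we can delete all the levels below $N$. What remains is a cone with apex $w$, which is dismantlable.
\end{proof}

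\begin{rem}
Finiteness of the orbits is needed as well. The join of a bi-infinite path with two non-adjacent vertices is dismantlable, and its flag complex has dimension two. Let $\Z$ act by translating the path. If it fixes the two vertices, the fixed point set is disconnected. If it exchanges them, the fixed point set is empty.
\end{rem}

\section{Fixed points in posets of finite height}
\label{sec:fix}

A poset has \emph{finite height} if its chains have bounded cardinality. We will deduce Theorem~\ref{thm:main} from the following.

\begin{thm}
\label{thm:poset}
Let $P$ be a weakly dismantlable poset of finite height, and let $H$ act on $P$ with finite orbits. Then for every nonempty finite $H$--invariant $K\subset P$ there is a fence of $H$--equivariant maps $K\to P$ from the inclusion to a constant map. In particular, $P^H$ is nonempty and weakly dismantlable, and $|P|^H=|P^H|$ is contractible.
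\end{thm}

We fix such $P$ and $H$ for the whole section. The letters $K,L$ denote nonempty finite subsets of $P$.

\subsection{Admissible structures}
Two maps $f,g\colon K\to P$ are \emph{close} if they are comparable and $f(C)\cup g(C)$ is a chain for every chain $C\subset K$. Closeness is preserved by composition with a map on either side.

\begin{lem}
\label{lem:close}
Two comparable maps $K\to P$ are joined by a finite sequence of maps in which consecutive ones are close.
\end{lem}

\begin{proof}
Let $f\leq g$ be distinct, and let $x$ be maximal with $f(x)\neq g(x)$. We have $f(y)\leq g(x)$ for $y\leq x$, and $f(y)=g(y)\geq g(x)$ for $y>x$. Hence changing the value of $f$ at $x$ to $g(x)$ gives a map $f'\leq g$ which is close to $f$. Now repeat with $f'$ in place of $f$.
\end{proof}

\begin{defin}
A \emph{relation} is a subset $R\subset P^I$, where $I$ is a finite set, which is invariant under the diagonal action of $H$. A \emph{structure} $\RR$ is a finite set of relations, one of which is the order. A map $f\colon K\to P$ is an \emph{$\RR$--map} if for each $R\in\RR$ and each tuple $t\in R$ with entries in $K$ we have $f\circ t\in R$.

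An \emph{$\RR$--path} of length $n$ is a sequence of $\RR$--maps $f_0,\ldots,f_n\colon K\to P$ in which consecutive ones are close. Let $\ell(f)=\ell_\RR(f)$ be the least length of an $\RR$--path from $f$ to a constant map, or $\infty$ if there is none. We write $\ell(K)$ for the value of $\ell$ on the inclusion $K\to P$. The structure $\RR$ is \emph{admissible} if $\ell(K)<\infty$ for every $K$.
\end{defin}

Compositions of $\RR$--maps are $\RR$--maps, and the elements of $H$ restrict to $\RR$--maps. By Lemma~\ref{lem:close}, the structure consisting of the order alone is admissible.

The next lemma lets us enlarge an admissible structure. It uses the principle, familiar from constraint satisfaction (see e.g.\ \cite{LLT}), that homomorphisms preserve relations defined by the existence of witnesses.

\begin{lem}
\label{lem:enlarge}
Let $\RR$ be admissible and let $m\geq 0$. Let $R\subset P^K$ be the set of $\RR$--maps $f\colon K\to P$ with $\ell_\RR(f)\leq m$. Then $\RR\cup\{R\}$ is an admissible structure.
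\end{lem}

\begin{proof}
Postcomposition with $h\in H$ preserves $\RR$--paths and constant maps, so $R$ is a relation. Let $L\subset P$ be finite. For each of the finitely many $f\in R$ with image in $L$, choose an $\RR$--path of length $\leq m$ from $f$ to a constant map. Let $L'$ be the union of $L$ and the images of all the maps in these paths.

If $c\colon L'\to P$ is an $\RR$--map, then composing the path chosen for $f$ with $c$ shows that $c\circ f\in R$. Thus $c|_L$ is an $(\RR\cup\{R\})$--map. Consequently an $\RR$--path from the inclusion of $L'$ to a constant map restricts on $L$ to an $(\RR\cup\{R\})$--path.
\end{proof}

\subsection{Taut sets}
Let $\RR$ be admissible and let $K$ be $H$--invariant. An \emph{$\RR$--deformation} of $K$ is a map $\varphi\colon K\to P$ joined to the inclusion by a fence of equivariant $\RR$--maps. Its restriction to an invariant subset is again an $\RR$--deformation. If $\psi$ is an $\RR$--deformation of $\varphi(K)$, then $\psi\circ\varphi$ is an $\RR$--deformation of $K$.

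Let $\tau(K)$ be the number of pairs $(R,t)$, where $R\in\RR$ and $t\in R$ has entries in $K$. The \emph{complexity} of $K$ is the triple
$$\big(\#K,\ -\tau(K),\ \ell(K)\big),$$
and we compare complexities lexicographically.

\begin{defin}
The set $K$ is \emph{$\RR$--taut} if the image of no $\RR$--deformation of $K$ has smaller complexity than $K$.
\end{defin}

\begin{lem}
\label{lem:tauten}
Every $H$--invariant $K$ has an $\RR$--deformation with $\RR$--taut image.
\end{lem}

\begin{proof}
On the images of deformations of $K$, the first two entries of the complexity take finitely many values, and the third lies in $\N$. So there is an image of least complexity. It is taut since deformations can be composed.
\end{proof}

Part (iii) below uses the classical argument for finite posets, cf.\ \cite{St}.

\begin{lem}
\label{lem:taut}
Let $K$ be $\RR$--taut and let $\varphi$ be an $\RR$--deformation of $K$.
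\begin{enumerate}[(i)]
\item The map $\varphi$ is injective, and $\varphi^{-1}\colon\varphi(K)\to K$ is an $\RR$--map.
\item We have $\ell(\varphi)\geq\ell(K)$.
\item An $\RR$--map $g\colon K\to K$ comparable with the identity is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
Tautness gives $\#\varphi(K)=\#K$, so $\varphi$ is injective. It then sends the pairs counted by $\tau(K)$ injectively to those counted by $\tau(\varphi(K))$. By tautness it does so bijectively, which proves (i). By (i), precomposition with $\varphi$ identifies the $\RR$--paths of maps on $\varphi(K)$ with those on $K$. Hence $\ell(\varphi)=\ell(\varphi(K))$, and this is at least $\ell(K)$ by tautness.

For (iii) assume $g\geq\mathrm{id}$, the other case being symmetric. Let $M$ be the finite monoid of $\RR$--maps $K\to K$ generated by the conjugates $hgh^{-1}$, where $h\in H$. All its elements are $\geq\mathrm{id}$, so $uv\geq u$ and $uv\geq v$ for $u,v\in M$. Therefore $M$ has a greatest element $r$. Since $M$ is invariant under conjugation by $H$, the map $r$ is equivariant. Thus $r$ is an $\RR$--deformation, and by (i) it is a permutation of $K$. A permutation of a finite poset satisfying $r\geq\mathrm{id}$ is the identity. Finally, $\mathrm{id}\leq g\leq r$ gives $g=\mathrm{id}$.
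\end{proof}

\subsection{Growing chains}
The following is the key step.

\begin{lem}
\label{lem:grow}
Let $\RR$ be admissible and let $K$ be $\RR$--taut with $\#K>1$. Then there are an admissible structure $\RR'$, an $\RR'$--taut set $K'$, and close maps $\varphi,\gamma\colon K\to K'$, such that $\varphi$ is injective and equivariant, and
$$K'=\varphi(K)\cup H\gamma(K),\qquad \gamma(K)\not\subset\varphi(K).$$
\end{lem}

\begin{proof}
Put $n=\ell_\RR(K)$. Then $1\leq n<\infty$. Let $g$ be the second term of a shortest $\RR$--path from the inclusion of $K$ to a constant map. Let $R\subset P^K$ be the set of $\RR$--maps $f$ with $\ell_\RR(f)\leq n-1$, so that $g\in R$. By Lemma~\ref{lem:enlarge}, the structure $\RR'=\RR\cup\{R\}$ is admissible.

The set $L=K\cup Hg(K)$ is invariant, and it is finite since the orbits of $H$ are finite. By Lemma~\ref{lem:tauten} it has an $\RR'$--deformation $\psi$ with $\RR'$--taut image $K'$. Put $\varphi=\psi|_K$ and $\gamma=\psi\circ g$. These maps are close, and $K'=\varphi(K)\cup H\gamma(K)$. Since $\varphi$ is an $\RR$--deformation of $K$, Lemma~\ref{lem:taut} shows that $\varphi$ is injective and $\ell_\RR(\varphi)\geq n$.

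On the other hand, $g$ is a tuple in $R$ with entries in $L$, and $\psi$ is an $\RR'$--map. So $\gamma\in R$, and in particular $\gamma\neq\varphi$. Suppose that $\gamma(K)\subset\varphi(K)$. Then by Lemma~\ref{lem:taut}(i) the composition $\varphi^{-1}\circ\gamma\colon K\to K$ is an $\RR$--map comparable with the identity. It is not the identity, which contradicts Lemma~\ref{lem:taut}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
Let $\RR_0$ consist of the order alone. By Lemma~\ref{lem:tauten}, the given set has an $\RR_0$--deformation with $\RR_0$--taut image $K_0$. For the first assertion we need to show that $K_0$ is a point. Otherwise, applying Lemma~\ref{lem:grow} repeatedly gives an infinite sequence of sets $K_i$ with maps $\varphi_i,\gamma_i\colon K_i\to K_{i+1}$.

We define finite lists $\mathcal C_i$ of chains whose union is $K_i$. Let $\mathcal C_0$ consist of the singletons. For $C\in\mathcal C_i$ and $h\in H$ put
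$$C^h=\varphi_i(C)\cup h\gamma_i(h^{-1}C)=h\big(\varphi_i(h^{-1}C)\cup\gamma_i(h^{-1}C)\big).$$
This is a chain, because $\varphi_i$ and $\gamma_i$ are close. The chains $C^h$ cover $K_{i+1}$. We say that $C$ \emph{grows} if some $C^h$ properly contains $\varphi_i(C)$. To form $\mathcal C_{i+1}$, replace each $C$ that grows by the finitely many distinct $C^h$ properly containing $\varphi_i(C)$. Replace each other $C$ by $\varphi_i(C)$.

Since $\varphi_i$ is injective, a chain that grows is replaced by strictly larger chains, and any other chain by one of the same size. Since $\gamma_i(K_i)\not\subset\varphi_i(K_i)$, at least one chain grows. Let $d$ bound the size of chains in $P$, and let $m_j$ be the number of entries of size $j$ in the list. If $j$ is the least size of a chain that grows, then in passing to $\mathcal C_{i+1}$ the numbers $m_1,\ldots,m_{j-1}$ stay the same and $m_j$ decreases. So the vectors $(m_1,\ldots,m_d)\in\N^d$ form an infinite lexicographically decreasing sequence, which is impossible.

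The value of an equivariant constant map lies in $P^H$, so applying the first assertion to an orbit gives $P^H\neq\emptyset$. Applying it to finite subsets of $P^H$ shows that $P^H$ is weakly dismantlable. An automorphism preserving a finite chain fixes it pointwise, so $|P|^H=|P^H|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the poset of nonempty cliques of $\Gamma$. It has finite height, and $H$ acts on it with finite orbits. It is weakly dismantlable by Lemma~\ref{lem:cliques}. Since $|P|$ is the barycentric subdivision of $\Gamma^\blacktriangle$, the theorem follows from Theorem~\ref{thm:poset}.
\end{proof}

\section{Fixed cliques in the arc, disc and sphere graphs}
\label{sec:arcs}

In this section we prove Corollary~\ref{cor:arcs}. Let $\Gamma$ be the $1$--skeleton of the finite-dimensional flag complex $Y$. For distinct vertices $\sigma,\rho$, outermost surgery of $\rho$ towards $\sigma$ gives a nonempty finite set of vertices $\Pi^*_\sigma(\rho)$. By \cite[Cor~2.9 and Lem~3.2, 3.3, 5.3, 5.4, 7.5, 7.6]{HOP} these sets have the following properties.
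\begin{enumerate}[(a)]
\item We have $h\Pi^*_\sigma(\rho)=\Pi^*_{h\sigma}(h\rho)$ for every $h\in H$.
\item There is no infinite sequence $(\rho_i)$ with $\rho_{i+1}\in\Pi^*_\sigma(\rho_i)$.
\item A nonempty finite set $S$ of vertices which contains $\Pi^*_\sigma(\rho)$ for all $\rho\in S\setminus\{\sigma\}$ induces a dismantlable subgraph.
\end{enumerate}
We use nothing else. In particular, the finite hulls and the synchronisation required in \cite[Prop~2.11 and 9.2]{HOP} are unnecessary in finite dimension.

\begin{proof}[Proof of Corollary~\ref{cor:arcs}]
Let $\Gamma'$ be the subgraph induced on the vertices with finite $H$--orbit. It contains every invariant clique, so $Y^H=(\Gamma'^\blacktriangle)^H$. Assume that $\Gamma'$ has a vertex $\sigma$. If $\rho\neq\sigma$ lies in $\Gamma'$, then by (a) the finite set $\Pi^*_\sigma(\rho)$ is invariant under a finite index subgroup of $H$. Hence it lies in $\Gamma'$ too. By (b) and K\"onig's lemma, the closure of a finite set of vertices of $\Gamma'$ under $\Pi^*_\sigma$ is finite. So $\Gamma'$ is dismantlable by (c), and Theorem~\ref{thm:main} applies to it.
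\end{proof}

\section{Nielsen realisation for deformation spaces}
\label{sec:trees}

In this section we prove Theorem~\ref{thm:trees}. A \emph{$G$--tree} is a simplicial tree on which $G$ acts with finitely many orbits of edges. We allow inversions. A subgroup is \emph{elliptic} if it fixes a point, or equivalently if it has bounded orbits. We fix a deformation space $\D$ which is \emph{irreducible}, meaning that its trees admit two hyperbolic elements with disjoint axes.

We call a tree \emph{normal} if all its vertices have degree at least three. Let $P$ be the set of normal trees in $\D$ up to equivariant isomorphism. We write $T'\leq T$ if $T'$ is obtained from $T$ by collapsing some orbits of edges. After subdividing inverted edges, $P$ becomes the poset of cells of $\D$ in the sense of \cite{GL}. The stabiliser of $\D$ in $\Out(G)$ acts on $P$ by precomposition.

The minimal elements of $P$ are the \emph{reduced} trees. An edge of $T\in P$ is \emph{surviving} if it is not collapsed in some reduced tree $T'\leq T$. The \emph{spine} $Q\subset P$ consists of the trees with all edges surviving. If $\D$ is non-ascending, then $Q$ has finite height \cite[Thm~7.6]{GL}.

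By Theorem~\ref{thm:poset}, our task is essentially to prove the following statement, in which the finite group plays no role.

\begin{prop}
\label{prop:trees}
The poset $P$ is weakly dismantlable.
\end{prop}

The proof adapts Hatcher's surgery of spheres \cite{Ha} to arbitrary edge groups. It measures crossings in the manner of Guirardel's core \cite{Gui2}.

\subsection{Half-spaces}
For $T,T'\in\D$ there is an equivariant map $T\to T'$ which is linear on edges and sends vertices to vertices or midpoints of edges. By cocompactness it is Lipschitz, and any two equivariant Lipschitz maps $T\to T'$ are at bounded distance. As there is also such a map $T'\to T$, these maps are quasi-isometries. Hence the boundaries of all trees in $\D$ are canonically identified with one $G$--space $\Omega$.

An edge of $T\in\D$ divides $\Omega$ into two open sets, its \emph{sides}. A collapse between two trees of $\D$ does not change the sides of the remaining edges. A \emph{half-space} is a side other than $\emptyset$ and $\Omega$, and $\A(T)$ denotes the set of half-spaces of $T$. Every nonempty open subset of $\Omega$ contains an element of $\A(T)$. Passing to the minimal subtree and erasing the vertices of degree two makes $T$ normal without changing $\A(T)$. For normal $T$, the set $\A(T)$ ordered by inclusion is the set of oriented edges with its usual order.

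Two subsets of $\Omega$ \emph{cross} if each of them, as well as its complement, meets both the other and its complement. We use the following theorem of Dunwoody \cite[Thm~2.1]{Dun}. Consider a family of nonempty proper subsets, closed under complements, in which no two members cross and only finitely many members lie between any two. Then this family is the ordered set of oriented edges of a tree, which it determines canonically. In particular, for $T,T'\in P$ we have
$$T'\leq T\quad\Longleftrightarrow\quad\A(T')\subset\A(T).$$

From now on we fix $T_0\in P$. A set \emph{crosses} an edge of $T_0$ if it crosses its sides. For a half-space $A$ we denote by $G_A$ its stabiliser, which is elliptic. Let $i(A)$ be the number of $G_A$--orbits of edges of $T_0$ crossed by $A$. Note that $i(A)=i(A^c)=i(gA)$ for $g\in G$.

\begin{lem}
\label{lem:finite}
Let $T\in P$ and $A\in\A(T)$. The edges of $T_0$ crossed by $A$ form a bounded set, and $i(A)<\infty$.
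\end{lem}

\begin{proof}
Let $f\colon T_0\to T$ be a map as above. Let $m$ be a point on the edge defining $A$, other than its endpoints and its midpoint. The stabiliser of $m$ is $G_A$. Each edge of $T_0$ contains finitely many points of $f^{-1}(Gm)$, so $f^{-1}(m)$ is a finite union of $G_A$--orbits. Let $z\in T_0$ be fixed by $G_A$, and let $C$ be the convex hull of $f^{-1}(m)\cup\{z\}$. Then $C$ is a union of finitely many $G_A$--orbits of segments starting at $z$. So it is bounded, and it meets the interiors of only finitely many $G_A$--orbits of edges.

If the interior of an edge $e$ misses $C$, then so does one of the two half-trees bounded by $e$. This half-tree is mapped into one component of $T-\{m\}$. Hence one side of $e$ lies in $A$ or in $A^c$, and $A$ does not cross $e$.
\end{proof}

\begin{lem}
\label{lem:join}
Suppose that no half-space of $T\in P$ crosses an edge of $T_0$. Then there is a tree $T\vee T_0\in P$ with $\A(T\vee T_0)=\A(T)\cup\A(T_0)$.
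\end{lem}

\begin{proof}
Let $B\subset C$ belong to $\A(T)\cup\A(T_0)$. Each of $B$ and $C^c$ contains a half-space of $T$, so only finitely many half-spaces of $T$ lie between $B$ and $C$. The same holds for $T_0$. Dunwoody's theorem gives a $G$--tree $\widehat T$ which collapses to both $T$ and $T_0$, and in which no edge is collapsed by both maps. The distance between two vertices of $\widehat T$ is thus at most the sum of the distances between their images. It follows that $\widehat T$ has the same elliptic subgroups as $T$ and $T_0$. Its half-spaces are the required ones.
\end{proof}

\subsection{Tree surgery}
Let $A$ be a half-space crossing an edge $e$ of $T_0$. Remove from $T_0$ the interiors of the edges in the orbit $G_Ae$, and call the resulting components \emph{regions}. Since $G_Ae$ is bounded, every point of $\Omega$ lies in the boundary $\partial U$ of exactly one region $U$. The nonempty sets $A\cap\partial U$ are the \emph{pieces} of $A$. Let $\B$ consist of all $G$--translates of the pieces and of their complements. Note that $\B$ depends only on $A$ and $e$.

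\begin{lem}
\label{lem:surgery}
Let $T\in P$ and $A\in\A(T)$. Suppose that $A$ crosses $e$, and that no half-space of $T$ properly contained in $A$ does. Then there are $T^+,T^-\in P$ with
$$\A(T^+)=\A(T)\cup\B,\qquad \A(T^-)=\big(\A(T)\setminus G\{A,A^c\}\big)\cup\B.$$
Moreover, $i(B)<i(A)$ for every $B\in\B$.
\end{lem}

\begin{proof}
Let $a$ be the edge of $T$ defining $A$, and let $x$ be its endpoint on the side of $A$. Each edge at $x$ has one side facing away from $x$, which we call a \emph{direction}. The directions partition $\Omega$. One of them is $A^c$, and its stabiliser in $G_x$ is $G_A$.

Any other direction $d$ is properly contained in $A$, so it does not cross $e$. Since $d^c\supset A^c$ meets both sides of $e$, the set $d$ lies in one side of $e$. Translating, we obtain:
\begin{equation}
\tag{$*$}
\text{for $g\in G_x$, the only direction meeting both sides of $ge$ is $gA^c$.}
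\end{equation}

\smallskip
\noindent\emph{Step 1. A tree for the vertex $x$.}
Let $S$ be obtained from $T_0$ by collapsing all the edges outside $G_xe$. Since $G_x$ is elliptic, $S$ is bounded, and each point of $\Omega$ determines a vertex of $S$. For a direction $d$, let $S_d\subset S$ be the convex hull of the vertices determined by the points of $d$. By $(*)$, each edge of $S$ lies in exactly one $S_d$. Furthermore, $S_d$ is a single vertex unless $d\in G_xA^c$, and the edge set of $S_{A^c}$ is $G_Ae$.

For each $d\in G_xA^c$ attach to $S$ a cone over $S_d$, with apex $v_d$. The result is contractible, and each edge of $S$ lies in exactly one triangle. Removing the interiors of these edges and triangles therefore leaves a tree $\Sigma$. (This is the skeleton of a transverse covering, as in \cite{Gui1}.) The tree $\Sigma$ is bounded, and $G_x$ acts on it with at most two orbits of edges.

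\smallskip
\noindent\emph{Step 2. The trees $T^\pm$.}
Equivariantly replace each vertex in the orbit of $x$ by a copy of $\Sigma$. At $x$ we attach the edge with direction $d$ to $v_d$ if $d\in G_xA^c$, and to the vertex $S_d$ otherwise. The resulting $G$--tree $T^+$ collapses to $T$ with bounded fibres, so $T^+\in\D$.

Each new edge is a translate of an edge $[v_{A^c},s]$, where $s$ is a vertex of $S_{A^c}$. The image in $S$ of each region contains exactly one such $s$. Let $U$ be the region corresponding to $s$. By $(*)$, each direction $d\neq A^c$ lies in the boundary of a single region. Its edge is attached to the component of $\Sigma-\{v_{A^c}\}$ containing $s$ exactly when this region is $U$. Hence the side of $[v_{A^c},s]$ facing $s$ is $A\cap\partial U$. This shows that $\A(T^+)=\A(T)\cup\B$.

The vertex $v_{A^c}$ lies on $a$ and on no other edge coming from $T$. So in $T^+$ every component of the union of the edges in $Ga$ has diameter at most two. Collapsing these components gives a tree $T^-\in\D$ with the required half-spaces. We then make $T^+$ and $T^-$ normal.

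\smallskip
\noindent\emph{Step 3. Crossings.}
Let $B=A\cap\partial U$ be a piece, and suppose that $B$ crosses an edge $e'$. As $B$ meets both sides of $e'$, this edge lies in $U$, and so $e'\notin G_Ae$.

We claim that $A$ crosses $e'$. Since $A\supset B$, it suffices to show that $A^c$ meets each side $E$ of $e'$. If the half-tree corresponding to $E$ lies in $U$, then $A^c\cap E=B^c\cap E\neq\emptyset$. Otherwise this half-tree contains an edge of $G_Ae$. Then $E$ contains a side of that edge, and this side meets $A^c$. The claim follows.

An element of $G_A$ taking one edge of $U$ to another preserves $U$, and hence $B$. Thus distinct $G_B$--orbits of edges crossed by $B$ lie in distinct $G_A$--orbits of edges crossed by $A$. None of the latter is $G_Ae$, so $i(B)<i(A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
Let $K\subset P$ be finite and nonempty. The set $\A(K)=\bigcup_{T\in K}\A(T)$ is a finite union of $G$--orbits. Suppose that one of its elements crosses an edge $e$ of $T_0$. Apply Lemma~\ref{lem:finite} with the two trees exchanged. It shows that in each $T\in K$ the edges whose sides cross $e$ form a bounded set. Hence there is no infinite descending chain of elements of $\A(K)$ crossing $e$, and we can choose a minimal one $A$.

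Lemma~\ref{lem:surgery} applies to every $T\in K$ with $A\in\A(T)$. Put $f^\pm(T)=T^\pm$ for these trees, and $f^\pm(T)=T$ for the others. Since $\B$ does not depend on $T$, the formulas for $\A(T^\pm)$ show that $f^\pm\colon K\to P$ are order-preserving. They also show that $f^+$ is greater than or equal to both $f^-$ and the inclusion.

The set $\A(f^-(K))$ is obtained from $\A(K)$ by removing the orbits of $A$ and $A^c$, and adding finitely many orbits with smaller value of $i$. So the numbers of orbits with given value of $i$, listed from the largest value down, decrease lexicographically. After finitely many repetitions we obtain a fence from the inclusion of $K$ to a map $f$ such that no element of $\A(f(K))$ crosses an edge of $T_0$. By Lemma~\ref{lem:join} we can complete it with
$$f(T)\ \leq\ f(T)\vee T_0\ \geq\ T_0.\qedhere$$
\end{proof}

\subsection{Fixed tree}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
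For $T\in P$, let $r(T)$ be obtained by collapsing the edges that are not surviving, as in \cite[Sec~7]{GL}. It is a collapse of $T$ that collapses further to a reduced tree, so it belongs to $\D$. Its set of half-spaces is the union of the $\A(T')$ over all reduced $T'\leq T$. Consequently $r\colon P\to Q$ is an order-preserving retraction. Composing the fences from Proposition~\ref{prop:trees} with $r$ shows that $Q$ is weakly dismantlable. By hypothesis $Q$ has finite height, and it is invariant under the stabiliser of $\D$ in $\Out(G)$. It remains to apply Theorem~\ref{thm:poset}.
\end{proof}

\begin{cor}
Let $\D$ be as in Theorem~\ref{thm:trees}. Suppose that $G$ is a normal subgroup of finite index in a group $\widehat G$, and that conjugation by $\widehat G$ preserves $\D$. Then the action of $G$ on some tree in $\D$ extends to $\widehat G$.
\end{cor}

\begin{proof}
Let $T\in Q$ be fixed by the image of $\widehat G/G$ in $\Out(G)$. For each $\hat g\in\widehat G$ there is an automorphism of $T$ that is equivariant with respect to conjugation by $\hat g$. It is unique, because a $G$--equivariant automorphism of $T$ fixes $\Omega$ pointwise and is therefore trivial. By uniqueness, these automorphisms form an action extending that of $G$.
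\end{proof}

\section{Rips complex}
\label{sec:Rips}

In this section we prove Corollary~\ref{cor:Rips}. We keep the conventions of \cite{HOP}. Thus $\delta$ is an integer, and each vertex on a side of a geodesic triangle in the Cayley graph is within distance $\delta$ of a vertex on one of the other two sides. The complex $P_D(G)$ is the flag complex on $G$ whose edges join elements at distance at most $D$. The estimate below is that of \cite[Lem~12.1]{HOP}. The gain is that we may centre the balls at a point, since they no longer have to be invariant.

\begin{proof}[Proof of Corollary~\ref{cor:Rips}]
The complex $P_D(G)$ is finite-dimensional, and the action of $G$ is proper and cocompact. By Theorem~\ref{thm:main}, it suffices to show that each ball about $1$ in the Cayley graph induces a dismantlable subgraph of $P_D(G)$.

Let $d(1,v)=a\geq 2\delta$, and let $u$ lie on a geodesic from $v$ to $1$ with $d(u,v)=2\delta$. Consider $t$ with $d(1,t)\leq a$ and $d(t,v)\leq D$. There is a vertex $u'$ with $d(u,u')\leq\delta$ on a geodesic from $t$ to $1$ or to $v$. In the first case $d(1,u')\geq a-3\delta$, so $d(t,u')\leq 3\delta$ and $d(t,u)\leq 4\delta\leq D$. In the second case $d(v,u')\geq\delta$, so $d(t,u')\leq D-\delta$ and $d(t,u)\leq D$.

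Hence $u$ dominates $v$ in the ball of radius $a$. Deleting vertices in order of decreasing distance from $1$, we reach the ball of radius $2\delta-1$, which is a clique.
\end{proof}

\end{document}
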